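\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\ft}{\mathfrak t}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\supp}{supp}

\title{Local spherical roots and K\"ahler structures on multiplicity free manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a compact multiplicity free Hamiltonian $K$-manifold has an invariant compatible complex structure if and only if its Kirwan polytope satisfies one incidence condition with respect to the spherical roots of its local models. This removes the search over sets of spherical roots and the smoothness test from the criterion of Cupit-Foutou, Pezzini and Van Steirteghem. It also shows that all such complex structures degenerate to a canonical one. When the simple factors of $K$ have rank one, we prove that the condition already follows from the existence of a compatible complex structure invariant under a maximal torus.
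\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact connected Lie group with maximal torus $T$, and let $(M,\omega,\Phi)$ be a compact connected multiplicity free Hamiltonian $K$-manifold. By work of F.~Knop \cite{Kn} and I.~Losev \cite{Lo}, $M$ is determined by its Kirwan polytope $\Pc$ and its weight lattice $\Xi$. Over each point $a\in\Pc$ it is modeled on a smooth affine spherical variety $X_a$.

We call $M$ \emph{K\"ahlerizable} if it has a $K$-invariant complex structure compatible with $\omega$. T.~Delzant \cite{De} showed that this always holds when $K$ is a torus, and C.~Woodward \cite{W1} gave a counterexample for $\mathrm U(2)$. In \cite[Theorem 6.2]{W2}, Woodward found a necessary condition for simple reflective polytopes that meet all walls. For $\mathrm U(2)$-manifolds with trivial principal isotropy group, an explicit criterion is due to O.~Goertsches, B.~Van Steirteghem and N.~Wardenski \cite[Proposition 3.7]{GVW}.

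The general criterion was obtained by S.~Cupit-Foutou, G.~Pezzini and B.~Van Steirteghem \cite[Theorem 7.16]{CPV}: $M$ is K\"ahlerizable exactly when \emph{some} set $\Sigma$ of spherical roots makes $(\Xi,\Pc,\Sigma)$ a \emph{smooth} $\RR$-momentum triple. To apply it, one lists the admissible sets $\Sigma$ and tests each for smoothness against the classification of spherical modules.

In Section~\ref{sec:existence}, after the recollections of Section~\ref{sec:basics}, we show for every $K$ that neither step is needed. Let $\Sigma(M)$ be the union of the sets of spherical roots of the $X_a$. Theorem~\ref{thm:main} says that $M$ is K\"ahlerizable if and only if this one set is admissible, and it turns admissibility into an incidence condition (K) on $\Pc$. It follows that a K\"ahlerizable $M$ has a canonical complex structure to which all the others degenerate (Corollary~\ref{cor:class}). It also follows that Woodward's condition is necessary and sufficient for all simple reflective Kirwan polytopes (Corollary~\ref{cor:refl}). The idea of assembling the roots of the local models goes back to the root system that Knop attaches to $M$ in \cite{Kn}.

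In Section~\ref{sec:torus}, we weaken the invariance required of the complex structure. Woodward's example has no compatible complex structure that is even $T$-invariant, by a criterion of S.~Tolman \cite{To}. For $\mathrm U(2)$-manifolds with trivial principal isotropy group, the $T$-invariant and $K$-invariant existence problems are equivalent; see \cite[Theorem 9.1]{W2} and its extension \cite[Proposition 3.17]{GVW}. These manifolds have dimension six. Theorem~\ref{thm:torus} proves the equivalence for \emph{all} multiplicity free manifolds of all groups locally isomorphic to $\SU(2)^n\times\mathrm U(1)^m$. Here the dimension and the complexity of the $T$-action are unbounded. Like Tolman, we use the momentum images of invariant subvarieties, but our obstruction lies in their equivariant cohomology classes. We do not know whether the equivalence holds when $K$ has a simple factor of higher rank.

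\subsection*{Notation}
We write $G=K^\CC$, $S$ for the set of simple roots, and $\Sigma(G)$ for the finite set of spherical roots of $G$. The wall of the Weyl chamber $\ft^*_+$ defined by $\alpha\in S$ is $H_\alpha$. For $a\in\ft^*_+$ we put $S_a=\{\alpha\in S:\alpha^\vee(a)=0\}$, and we call $a$ \emph{regular} if $S_a=\emptyset$. For $\Omega\subseteq\ft^*$, the set $S^\perp(\Omega)$ consists of the simple roots whose coroots vanish on $\Omega$.

The linear part of an affine function $\ell$ is $d\ell$. For a facet $F$ of $\Pc$, we let $\rho_F\in\Xi^*$ be its primitive inward normal and $\ell_F$ the affine function on $\Pc$ that vanishes on $F$ and has $d\ell_F=\rho_F$. We call $\ell_F$ a \emph{facet function}, and we say that $F$ is \emph{positive on} $\sigma$ if $\rho_F(\sigma)>0$.

\section{Basic material}\label{sec:basics}

\subsection{Affine spherical varieties}
Let $X$ be an affine spherical $G$-variety with weight monoid $\Gamma$ and set of spherical roots $\Sigma$. Every prime divisor $D$ stable under the Borel subgroup $B$ defines a functional $\rho(D)$ on $\ZZ\Gamma$, and these functionals generate the dual cone $\Gamma^\vee$. We use the following facts.

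\begin{enumerate}[(F1)]
\item $X$ is determined by $(\Gamma,\Sigma)$. A smooth $X$ is determined among smooth varieties by $\Gamma$ \cite[Theorems 1.2 and 1.3]{Lo}.

\item Each $\alpha\in\Sigma\cap S$ moves two colors $D_\alpha^\pm$, with $\rho(D_\alpha^\pm)(\alpha)=1$ and $\rho(D_\alpha^+)+\rho(D_\alpha^-)=\alpha^\vee$. Any simple root moving one of them lies in $\Sigma$. Suppose that $\sigma\in\Sigma$ and $\rho(D)(\sigma)>0$. If $\sigma\in S$, then $D=D_\sigma^\pm$. Otherwise $\rho(D)$ is a positive multiple of $\delta^\vee$ for some $\delta\in\supp\sigma\setminus\Sigma$. See \cite{Lu}.

\item Let $\lambda\in\Gamma$. The locus where the $B$-eigenfunction of weight $\lambda$ is nonzero is the product of an affine space and an affine spherical variety $X(\lambda)$ for the Levi subgroup with simple roots $S_\lambda$. The latter has weight monoid $\Gamma+\ZZ\lambda$ and spherical roots $\Sigma\cap\QQ S_\lambda$. Its Borel-stable prime divisors correspond to the $D$ with $\rho(D)(\lambda)=0$, with the same functionals \cite[Section 5]{Lo}.

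\item The cone $\QQ_{\ge0}\Sigma$ is generated by the weights $\lambda+\lambda'-\nu$ such that $V(\nu)\subseteq V(\lambda)V(\lambda')$ in $\CC[X]$; see \cite[Section 4.1]{CPV}.

\item Let $\mathcal C$ be the largest face of $\Gamma^\vee$ whose relative interior meets $(-\Sigma)^\vee$. Then $D$ contains the closed orbit if and only if $\rho(D)\in\mathcal C$. If $X$ is smooth, these $\rho(D)$ are linearly independent. See \cite[Proposition 3.3 and Remark 6.6]{CPV}.
\end{enumerate}

\subsection{Local models}
For $a\in\Pc$, the \textbf{local model} $X_a$ is the smooth affine spherical $K_a^\CC$-variety with weight monoid
\[
\Gamma_a=\Xi\cap\RR_{\ge0}(\Pc-a).
\]
Embed $X_a$ in a unitary $K_a$-module and shift its momentum map by $a$. Near $\Phi^{-1}(a)$, the symplectic cross-section of $M$ at $a$ is then isomorphic to an open subset of $X_a$ as a Hamiltonian $K_a$-manifold. For the existence of $X_a$ and for this statement, see \cite[Section 2]{Kn}.

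\subsection{Momentum triples}
Following \cite[Definitions 7.13 and 7.14]{CPV}, a set $\Sigma\subseteq\Sigma(G)$ is \textbf{$\RR$-admissible} for $(\Xi,\Pc)$ if the following hold for all $\sigma\in\Sigma$.
\begin{enumerate}[(R1)]
\item $\sigma$ is primitive in $\Xi$, and it satisfies Luna's axiom (S) with both $S^\perp(\Xi)$ and $S^\perp(\Pc)$. If $\sigma=2\alpha$ with $\alpha\in S$, then $\alpha^\vee$ is even on $\Xi$. If $\sigma$ is $\alpha+\beta$ or $\frac12(\alpha+\beta)$ with orthogonal $\alpha,\beta\in S$, then $\alpha^\vee=\beta^\vee$ on $\Xi$ and on $\Pc$.
\item If $\sigma\notin S$, every facet positive on $\sigma$ lies in some $H_\delta$ with $\delta\notin S^\perp(\Pc)$.
\item If $\sigma\in S$, there is a facet $F$ with $\rho_F(\sigma)=1$ such that every facet positive on $\sigma$ has the same affine span as $F$ or $s_\sigma F$. One then puts $\mathbf A(\sigma)=\{\rho_F,\sigma^\vee|_\Xi-\rho_F\}$.
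\item If $\alpha\in\Sigma\cap S$, $\alpha\ne\sigma$ and $\rho\in\mathbf A(\alpha)$, then $\rho(\sigma)\le1$, with equality exactly when $\sigma\in S$ and $\rho\in\mathbf A(\sigma)$.
\end{enumerate}
Axiom (S) asks a set of simple roots to be orthogonal to $\sigma$ and to contain a certain subset of $\supp\sigma$ that depends only on $\sigma$ \cite[\S1.1.6]{BL}.

For such a $\Sigma$, smoothness of the triple $(\Xi,\Pc,\Sigma)$ is defined in \cite[Definition 7.15]{CPV}. If the triple comes from a polarized spherical variety, it is equivalent to smoothness of that variety \cite[Corollary 6.9]{CPV}.

\begin{theorem}[{\cite[Theorem 7.16 and Corollary 7.17]{CPV}}]\label{thm:CPV}
Taking spherical roots gives a bijection from the isomorphism classes of $K$-invariant compatible complex structures on $M$ to the $\RR$-admissible sets $\Sigma$ for which $(\Xi,\Pc,\Sigma)$ is smooth.
\end{theorem}

\section{Existence and classification of K\"ahler structures}\label{sec:existence}

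\subsection{Local spherical roots and the criterion}
We put
\[
\Sigma_a=\Sigma(X_a),\qquad \Sigma(M)=\bigcup_{a\in\Pc}\Sigma_a,\qquad
\Pc_\sigma=\{a\in\Pc:\supp\sigma\subseteq S_a\}.
\]
For each $\sigma\in\Sigma(G)$, the set $\Pc_\sigma$ is a possibly empty face of $\Pc$.

\begin{lemma}\label{lem:const}
We have $\Sigma_a=\Sigma(M)\cap\QQ S_a$ for all $a\in\Pc$. For $\alpha\in\Sigma(M)\cap S$, the pair of affine functions
\[
\ell_\alpha^\pm(p)=\rho(D_\alpha^\pm)(p-a)
\]
given by the colors of $X_a$ does not depend on $a\in\Pc_\alpha$. Both functions are nonnegative on $\Pc$ and vanish on $\Pc_\alpha$, and their sum is $\alpha^\vee$.
\end{lemma}

\begin{proof}
Let $a\in\Pc_\sigma$ and let $b$ be in the relative interior of $\Pc_\sigma$. Choose $\lambda\in\Gamma_a$ in the relative interior of $\RR_{\ge0}(\Pc_\sigma-a)$. By (F1) and (F3), $X_b\cong X_a(\lambda)$. Hence $\sigma\in\Sigma_a$ if and only if $\sigma\in\Sigma_b$, which proves the first assertion.

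Now let $\sigma=\alpha$. The functions $\ell^\pm_\alpha$ are nonnegative on $\Pc$ and have sum $\alpha^\vee$, so they vanish on $\Pc_\alpha$. By (F3) they are also the functions given by $X_b$.
\end{proof}

In particular, $\Sigma(M)$ can be read off at the vertices of $\Pc$. Let $\Lc$ be the set consisting of the facet functions and of the functions $\ell_\alpha^\pm$ for $\alpha\in\Sigma(M)\cap S$. Here is the criterion. Its proof follows Proposition~\ref{prop:smooth}.

\begin{theorem}\label{thm:main}
For a multiplicity free $K$-manifold $M$, the following are equivalent.
\begin{enumerate}[(1)]
\item $M$ is K\"ahlerizable.
\item $\Sigma(M)$ is $\RR$-admissible for $(\Xi,\Pc)$.
\item For all $\sigma\in\Sigma(M)$ and $\ell\in\Lc$,
\begin{equation}\tag{K}
d\ell(\sigma)>0\quad\Longrightarrow\quad \ell\text{ vanishes on }\Pc_\sigma.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:local}
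Let $\sigma\in\Sigma(M)$ and $a\in\Pc_\sigma$. Some facet through $a$ is positive on $\sigma$. If $\ell\in\Lc$ satisfies $\ell(a)=0$ and $d\ell(\sigma)>0$, then one of the following holds:
\begin{enumerate}[(a)]
\item $\sigma\in S$ and $\ell\in\{\ell_\sigma^+,\ell_\sigma^-\}$;
\item $\sigma\notin S$, the function $\ell$ is a positive multiple of $\delta^\vee|_\Pc$ for some $\delta\in\supp\sigma$, and $\ell$ is not of the form $\ell_\gamma^\pm$.
\end{enumerate}
In both cases $\ell$ vanishes on $\Pc_\sigma$.
\end{lemma}

\begin{proof}
The weight $-\sigma$ is not dominant for $K_a$, so it does not lie in $\RR_{\ge0}(\Pc-a)$. This gives the first assertion.

Suppose that $d\ell$ is a positive multiple of $\rho(D)$ for a Borel-stable prime divisor $D$ of $X_a$. This holds whenever $\ell$ is a facet function. Since $d\ell$ is primitive, (F2) gives (a) or the first part of (b), with $\delta\notin\Sigma_a$. In the latter case, $\ell=\ell_\gamma^\pm$ would imply $\delta^\vee(\gamma)>0$. Then $\delta=\gamma\in\Sigma(M)\cap S_a\subseteq\Sigma_a$, which is false.

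It remains to treat $\ell=\ell_\gamma^-$ when it is not a facet function. Write $\ell$ as a positive combination of facet functions. These vanish at $a$ and on $\Pc_\gamma$. One of them is positive on $\gamma$, so it equals $\ell_\gamma^+$ by the case already treated. Hence $\gamma^\vee(a)=0$. Thus $d\ell$ is the functional of a color of $X_a$, and the previous paragraph applies.
\end{proof}

We can replace $\Pc$ by a rational polytope in combinatorial arguments. Write the vertices in a basis of the weight lattice. Apply to their coordinates a $\QQ$-linear map $\RR\to\QQ$ that is close to the identity on these finitely many numbers. This preserves all rational linear relations among the vertices, and any prescribed finite set of strict rational linear inequalities.

We obtain a rational polytope $\Pc'$ with the same normal fan, whose faces lie in the same walls as the corresponding faces of $\Pc$. So the local models are the same. The $\RR$-admissible sets and the smooth triples are also the same, since they are defined by finitely many conditions of this kind. After rescaling $\Pc'$, every $\RR$-admissible $\Sigma$ is the set of spherical roots of a polarized spherical variety $X_\Sigma$ with lattice $\Xi$ and polytope $\Pc'$ \cite[Theorem 4.25]{CPV}.

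\begin{proposition}\label{prop:smooth}
Let $\Sigma$ be $\RR$-admissible. Then $(\Xi,\Pc,\Sigma)$ is smooth if and only if
\[
\{\sigma\in\Sigma:\Pc_\sigma\neq\emptyset\}=\Sigma(M).
\]
\end{proposition}

\begin{proof}
For a rational point $a\in\Pc'$, take a $B$-eigensection of weight $na$ of the $n$-th power of the polarization, for a suitable $n>0$. Apply (F3) to the affine cone of $X_\Sigma$ and divide by $\CC^\times$. This quotient does not change the spherical roots (see the proof of \cite[Lemma 4.8]{CPV}). So the locus where the section is nonzero is the product of an affine space and an affine spherical $K_a^\CC$-variety $Z_a$, with weight monoid $\Gamma_a$ and spherical roots $\Sigma\cap\QQ S_a$.

By ampleness, the $G$-translates of these loci cover $X_\Sigma$. Hence $X_\Sigma$ is smooth if and only if every $Z_a$ is. By the two parts of (F1),
\[
Z_a\text{ is smooth}\iff Z_a\cong X_a\iff\Sigma\cap\QQ S_a=\Sigma_a.
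\]
Lemma~\ref{lem:const} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Subsets of $\RR$-admissible sets are $\RR$-admissible. So Theorem~\ref{thm:CPV} and Proposition~\ref{prop:smooth} give $(1)\Leftrightarrow(2)$.

$(3)\Rightarrow(2)$. Let $\sigma\in\Sigma(M)$ and $a\in\Pc_\sigma$. As a spherical root of $X_a$, it satisfies the conditions on $\Xi$ in (R1), and axiom (S) with $S_a\cap S^\perp(\Xi)=S^\perp(\Pc)$. Axiom (S) persists for the larger set $S^\perp(\Xi)$, which is orthogonal to $\sigma$. Two coroots that agree on $\Xi$ and vanish at $a$ agree on $\Pc$. This proves (R1).

By (K), Lemma~\ref{lem:local} applies to every $\ell\in\Lc$ with $d\ell(\sigma)>0$. For facet functions it gives (R2) and (R3), since $\ell_\alpha^-=-\ell_\alpha^+\circ s_\alpha$. It also shows that $\mathbf A(\alpha)=\{d\ell_\alpha^+,d\ell_\alpha^-\}$. For $\ell=\ell_\alpha^\pm$ it then gives (R4).

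$(2)\Rightarrow(3)$. Let $F$ be a facet positive on $\sigma$. If $\sigma\notin S$, then $\ell_F$ is a positive multiple of some $\delta^\vee$ by (R2). As $\delta^\vee(\sigma)>0$, we have $\delta\in\supp\sigma$, so $F\supseteq\Pc_\sigma$. If $\sigma\in S$, one of $\ell_\sigma^\pm$ is a facet function by Lemma~\ref{lem:local}. So the two hyperplanes in (R3) are the zero sets of $\ell_\sigma^\pm$, and again $F\supseteq\Pc_\sigma$.

Finally, let $\ell=\ell_\alpha^\pm$ and $d\ell(\sigma)>0$ with $\sigma\ne\alpha$. By (R4), $\sigma\in S$ and $d\ell\in\mathbf A(\alpha)\cap\mathbf A(\sigma)$. A functional in such an intersection is a facet normal $\rho_F$ \cite[Lemma 4.28]{CPV}. We have just seen that $F$ contains $\Pc_\alpha$ and $\Pc_\sigma$. Hence $\ell=\ell_F$ vanishes on $\Pc_\sigma$.
\end{proof}

\subsection{Some consequences}

\begin{corollary}\label{cor:class}
Suppose that $M$ is K\"ahlerizable. Its invariant compatible complex structures correspond, up to isomorphism, to the $\RR$-admissible sets $\Sigma\supseteq\Sigma(M)$ such that $\Pc_\sigma=\emptyset$ for all $\sigma\in\Sigma\setminus\Sigma(M)$. Each of the resulting varieties is the general fiber of a smooth projective family of $G$-varieties over $\CC$ with special fiber $X_{\Sigma(M)}$. In particular, they are all equivariantly deformation equivalent.
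\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:CPV} and Proposition~\ref{prop:smooth}. The variety attached to $\Sigma$ is $X_\Sigma$, since the two have the same spherical datum and the same colored fan \cite[Proposition 7.9]{CPV}.

We use a standard degeneration, as in \cite{Po}. The set $\Sigma$ is linearly independent. So there is an integral linear form $\nu$ on the weight lattice of the affine cone that is zero on $\Sigma(M)$ and positive on $\Sigma\setminus\Sigma(M)$. Adding a multiple of the degree makes $\nu$ nonnegative on the weight monoid. Filter the section ring by the value of $\nu$ on highest weights. The associated graded ring has the same algebra of highest weight vectors. It therefore defines a spherical variety with the same weight monoid, whose set of spherical roots is $\Sigma(M)$ by (F4). By (F1), the Rees algebra defines a flat projective family with general fiber $X_\Sigma$ and special fiber $X_{\Sigma(M)}$. Both are smooth by Proposition~\ref{prop:smooth}.
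\end{proof}

The next statement is proved in \cite[Corollary 7.28]{CPV} when $\Pc$ meets every wall and $\Xi$ satisfies additional hypotheses. We need two properties of a reflective polytope \cite[Definition 7.20 and Lemma 7.21]{CPV}. No facet lies in a wall. Moreover, each nonempty $\Pc\cap H_\alpha$ is the intersection of two distinct facets having inward normals that take the value $1$ on $\alpha$ and add up to $\alpha^\vee$.

\begin{corollary}\label{cor:refl}
Suppose that $\Pc$ is simple and reflective. Then $M$ is K\"ahlerizable if and only if, for every $\alpha\in S$, each facet positive on $\alpha$ contains $\Pc\cap H_\alpha$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:local} gives $\Sigma(M)\subseteq S$. Let $a$ be in the relative interior of $\Pc\cap H_\alpha$. The cone $\Gamma_a^\vee$ is spanned by the two normals above, so $S_a=\{\alpha\}$. If $\Sigma_a$ were empty, then $\alpha^\vee$ would be the functional of a color and would lie in the relative interior of $\mathcal C=\Gamma_a^\vee$. This contradicts (F5). So $\alpha\in\Sigma(M)$, and both $\ell_\alpha^\pm$ are facet functions. Now (K) is the stated condition.
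\end{proof}

In general it is not enough to test (K) on facets.

\begin{example}\label{ex:colors}
Let $K=\SU(2)\times\SU(2)\times\mathrm U(1)$, with weight lattice $\ZZ^3$ and simple roots $\gamma=(2,0,0)$, $\alpha=(0,2,0)$. Let $\Xi=\{(x,y,z)\in\ZZ^3:x\equiv y\equiv z\bmod 2\}$ and
\begin{gather*}
\ell_1=\tfrac12(y-z),\qquad \ell_2=\tfrac12(y+z),\qquad \ell_3=\tfrac12(x-y+2z-1),\\
\Pc=\{0\le\ell_1\le1,\ \ 0\le\ell_2\le1,\ \ 0\le\ell_3\le2-\ell_1\}.
\end{gather*}
The facet normals at each vertex form a basis of $\Xi^*$. In the coordinates $(\ell_1,\ell_2,\ell_3)$, the nonregular vertices are $(0,0,0)$, $(0,0,2)$ and $(0,1,0)$. For suitable actions of the central tori, they have the local models $\CC^2\oplus\CC^2$, $\SL(2)\times\CC$ and $\SL(2)\times_{\CC^\times}(\CC_3\oplus\CC_1)$, where the subscripts are weights. By \cite[Theorem 11.2]{Kn}, the pair $(\Xi,\Pc)$ comes from a multiplicity free manifold $M$, and $\Sigma(M)=\{\alpha,\gamma\}$.

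The facet functions positive on $\alpha$ are $\ell_1$ and $\ell_2$, and the only one positive on $\gamma$ is $\ell_3$. They satisfy (K). But $\ell_\gamma^-=x-\ell_3$ has $d\ell_\gamma^-(\alpha)=1$, and it equals $\ell_3+1>0$ on $\Pc_\alpha$. So $M$ is not K\"ahlerizable.
\end{example}

\section{K\"ahler structures invariant under a maximal torus}\label{sec:torus}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:torus}
Suppose that every simple factor of $K$ has rank one. If a multiplicity free $K$-manifold has a $T$-invariant compatible complex structure, then it has a $K$-invariant one.
\end{theorem}

By Theorem~\ref{thm:main} we have to establish (K). We do so after Lemma~\ref{lem:avoid}.

Passing to a finite cover, we assume that $K$ is the product of a torus and of groups $\SU(2)_\beta$, $\beta\in S$. We discard the simple factors that act trivially, so that $\Pc$ contains regular points. Every spherical root now has the form $\alpha$, $2\alpha$, $\alpha+\beta$ or $\frac12(\alpha+\beta)$.

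\subsection{Two configurations}
Call $\alpha\in\Sigma(M)\cap S$ \textbf{split} if $\ell_\alpha^+\ne\ell_\alpha^-$. By Lemma~\ref{lem:local}, if $\sigma\in\Sigma(M)$ is not a split simple root, then a facet that is positive on $\sigma$ and meets $\Pc_\sigma$ is equal to $\Pc_\sigma$.

Once $\alpha$ and the labeling of $\ell_\alpha^\pm$ are fixed, call $\beta\in\Sigma(M)\cap S$ \textbf{linked} if $\beta\neq\alpha$ and $\ell_\alpha^-\in\{\ell_\beta^+,\ell_\beta^-\}$. In that case $d\ell_\alpha^+(\beta)=-1$, and $\beta^\vee-\ell_\alpha^-\ge0$ on $\Pc$.

\begin{lemma}\label{lem:cases}
Suppose that \textup{(K)} fails. Then there are a split root $\alpha$, an integer $k>0$, and facets $F,F'$ meeting in a face $R$ of codimension two, such that $\ell_F=\ell_\alpha^+$ for a suitable labeling and one of the following holds:
\begin{enumerate}[(I)]
\item $\rho_{F'}(\alpha)=k$ and $F'\cap\Pc_\alpha=\emptyset$;
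\item $\rho_{F'}(\alpha)=-k$, and $\ell_{F'}=\ell_\gamma^+$ for a split root $\gamma$ with $\rho_F(\gamma)=0$ and $\Pc_\gamma\subseteq R$.
\end{enumerate}
Moreover, $R$ contains a regular point $v_0$ with $\beta^\vee(v_0)>\alpha^\vee(v_0)$ for all linked $\beta$.
\end{lemma}

\begin{proof}
Suppose first that (K) fails for $\sigma$ and a facet function. Projecting along $\sigma$ maps the facets positive on $\sigma$ to the cells of a subdivision of a convex polytope. So these facets are connected through faces of codimension two. By Lemma~\ref{lem:local}, two adjacent ones satisfy $F\supseteq\Pc_\sigma$ and $F'\cap\Pc_\sigma=\emptyset$. Then $F\ne\Pc_\sigma$, so $\sigma$ is split and (I) holds.

Now suppose that (K) holds for facet functions but fails for $\sigma$ and $\ell_\gamma^-$. Then only one facet $F'$ is positive on $\gamma$, we have $\ell_{F'}=\ell_\gamma^+$, and $\gamma$ is split. By Lemma~\ref{lem:local}, $\Pc_\gamma\cap\Pc_\sigma=\emptyset$. Hence $\gamma\notin\supp\sigma$, and $\rho_{F'}(\sigma)=-k$ where $k=d\ell_\gamma^-(\sigma)>0$.

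The function $\ell_\gamma^-$ is a positive combination of facet functions vanishing on $\Pc_\gamma$. Since $d\ell_\gamma^-(\sigma+k\gamma)>0$, some facet $F\supseteq\Pc_\gamma$ is positive on $\sigma+k\gamma$. It differs from $F'$, so $\rho_F(\gamma)\le0$ and $\rho_F(\sigma)>0$. Thus $F\supsetneq\Pc_\sigma$, and $\sigma=\alpha$ is split. From $\rho_F(\alpha)=1$ we get $\rho_F(\gamma)=0$. A point of $F$ moving in the direction $-\gamma$ therefore stays in $F$ until it reaches $F'$. So $R$ has codimension two and meets $\Pc_\alpha$, and (II) holds.

For the last assertion, note that $\ell_\alpha^-=\alpha^\vee$ on $F$. Let $\lambda$ be a simple coroot, or $\beta^\vee-\ell_\alpha^-$ with $\beta$ linked. It suffices to show that $\lambda$ does not vanish identically on $R$. If it does, then $\lambda=c\ell_F+c'\ell_{F'}$ with $c,c'\ge0$ not both zero. In case (I) this gives $d\lambda(\alpha)>0$, so $\lambda=\alpha^\vee$, contrary to $F'\cap\Pc_\alpha=\emptyset$. In case (II), $\lambda\ne\gamma^\vee$ because $R$ meets $\Pc_\alpha$. Hence $c'=d\lambda(\gamma)=0$ and $d\lambda(\alpha)>0$. So $\lambda=\alpha^\vee=2\ell_F$, although $\alpha$ is split.
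\end{proof}

\subsection{Fixed components and attracting sets}
For $\eta\in\ft$, let $K_\eta$ be its centralizer and $M^\eta$ the zero set of its vector field. Each component of $M^\eta$ is a Hamiltonian $K_\eta$-manifold with momentum map $\Phi$. We represent $s_\alpha$ by an element of $\SU(2)_\alpha$, and we put $K^\alpha=T\prod_{\beta\ne\alpha}\SU(2)_\beta$.

\begin{lemma}\label{lem:sheets}
Let $\alpha$ be split, $w$ a point in the relative interior of $\Pc_\alpha$, and $\eta\in\ft$ with $\eta(\alpha)\ne0$. Let $N$ be a component of $M^\eta$ and $z\in N\cap\Phi^{-1}(w)$. Then $K^\alpha s_\alpha z$ does not meet $N\cap\Phi^{-1}(K_\eta w)$.
\end{lemma}

\begin{proof}
We claim that one of the colors $D_\alpha^\pm$ of $X_w$ is moved only by $\alpha$ and does not contain the closed orbit.

Suppose that both $\ell_\alpha^\pm$ are facet functions. They define the only two facets of $\RR_{\ge0}(\Pc-w)$ that are positive on $\alpha$, so these facets are adjacent and $\Pc_\alpha$ has codimension two. Hence $\Gamma_w^\vee$ is spanned by $d\ell_\alpha^\pm$, and its nonzero elements are positive on $\alpha$. It follows that $S_w=\{\alpha\}$ and that $\mathcal C=0$ in (F5). This gives the claim.

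Suppose that $\ell_\alpha^-$ is not a facet function. Then $\rho(D_\alpha^-)$ is not extremal in $\Gamma_w^\vee$, so $D_\alpha^-$ does not contain the closed orbit by (F5). Assume that another root $\beta$ moves it. Then the functionals of the remaining colors of $\alpha$ and $\beta$ vanish on $\alpha+\beta$. Some facet through $w$ is positive on $\alpha+\beta$, hence on $\alpha$ or $\beta$. By Lemma~\ref{lem:local} its function can only be $\ell_\alpha^-$. This contradiction proves the claim.

The canonical section of such a color has a weight that pairs to $1$ with $\alpha^\vee$ and to $0$ with the other simple coroots of $K_w$ \cite[Lemma 30.24]{Ti}. Its translates have no common zero, since the color does not contain the closed orbit. They define an equivariant map $X_w\to\mathbb P^1$, with the standard action of $\SU(2)_\alpha$ on the target. The image of $z$ is fixed by $\eta$, so $K_z\subseteq K^\alpha$.

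We thus have an equivariant map $Kz\to K/K^\alpha\cong S^2$. The set $N\cap\Phi^{-1}(K_\eta w)$ lies in $Kz$. It is connected, because the momentum map of $N$ has connected fibers \cite{Ki}. So it maps to one of the two $\eta$-fixed points of $S^2$, while $K^\alpha s_\alpha z$ maps to the other.
\end{proof}

From now on, $M$ carries a $T$-invariant compatible complex structure. Each component of $M^T$ lies in one $K$-orbit, so $M^T$ is finite. Hence $M$ is projective \cite{CL}, and the action of $T^\CC$ is algebraic \cite{So}.

Let $\mu\colon M\to\ft^*$ be the momentum map of $T$, with components $\mu^\eta$. If a subtorus of $T$ fixes a point, its tangent weights there depend only on $\omega$. We normalize their signs so that the Hessian of $\mu^\eta$ has the sign of $\eta(u)$ on the space of weight $u$.

For rational $\eta$ and a component $N$ of $M^\eta$, let $W(\eta,N)$ be the closure of the set of points whose upward $\mu^\eta$-gradient trajectory converges to $N$. By \cite{BB} and Morse--Bott theory, it is an irreducible $T$-stable subvariety with the following properties.
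\begin{enumerate}[(W1)]
\item $\mu^\eta\le\mu^\eta(N)$ on $W(\eta,N)$, with equality only on $N$.
\item In linearizing coordinates at a point of $N$, it is the sum of the weight spaces with $\eta(u)\le0$.
\end{enumerate}

For a face $E$ of $\Pc$, let $E^\circ$ be its set of regular points. The cross-section $\Phi^{-1}(\Pc^\circ)$ is toric. So $\Phi^{-1}(E^\circ)$ is connected, and it is fixed by the torus $A_E\subseteq T$ whose Lie algebra consists of the $\eta$ that are constant on $E$. Over a regular point in the relative interior of $E$, the tangent weights of $A_E$ are, apart from zeros,
\begin{equation}\label{eq:weights}
-\beta\quad(\beta\in S),\qquad e_H\quad(H\supseteq E\text{ a facet}).
\end{equation}
Here the $e_H$ are defined by $\eta|_\Xi=\sum_H \eta(e_H)\rho_H$.

For the next two lemmas, fix a split root $\alpha$ and a facet $F$ with $\ell_F=\ell_\alpha^+$. This facet lies in no wall. Extend $\rho_F$ to a rational $\rho\in\ft$, and extend $\ell_F$ accordingly to $\ft^*$. Let $N$ be the component of $M^\rho$ containing $\Phi^{-1}(F^\circ)$, and let $Q$ be its Kirwan polytope for $K_\rho$. Put
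\[
W=W(\rho,N),\qquad C=\RR_{\ge0}\{-\beta:\beta\in S,\ \rho(\beta)\ge0\}.
\]
Then $\ell_F$ vanishes on $Q$, we have $Q\cap\ft^*_+=F$, and $Q\subseteq\mu(N)\subseteq Q+C$.

Although $W$ depends on the complex structure, its momentum image can be bounded using the local models. The density argument below is of the kind used for Ressayre's dominant pairs \cite{Re}.

\begin{lemma}\label{lem:cone}
For every $a\in F$ we have $\mu(W)\subseteq a+\RR_{\ge0}(Q-a)+C$.
\end{lemma}

\begin{proof}
The cone $\RR_{\ge0}(Q-a)+C$ is rational polyhedral. Let $\zeta\in\ft$ be rational and nonnegative on it. Choose $z$ in the closure of $\Phi^{-1}(F^\circ)$ with $\Phi(z)=a$. Then $z$ minimizes $\mu^\zeta$ on $N$, so it is fixed by $\rho$ and $\zeta$. It suffices to show that every tangent weight $u$ at $z$ with $\rho(u)\le0$ has $\zeta(u)\ge0$. Indeed, by (W2) an open subset of $W$ then flows down to the level $\zeta(a)$, and so $\mu^\zeta\ge\zeta(a)$ on the irreducible variety $W$.

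The weights normal to the cross-section are the $-\beta$ with $\beta\notin S_a$. They have the required property by the definition of $C$. The other weights can be computed in $X_a$, with its own complex structure.

Let $N'$ be the component of $X_a^\rho$ through $z$, and let $W'$ be its attracting set for the upward flow. Let $U$ be the product of the root subgroups with tangent weights $-\beta$, where $\beta\in S_a$ and $\rho(\beta)>0$. Then $UN'\subseteq W'$. Take $x\in N'$ over $F^\circ$. By \eqref{eq:weights}, the real root planes of these $\beta$ span a maximal subspace of $T_xX_a$ on which the Hessian of $\mu^\rho$ is negative definite. This subspace projects onto the sum of the negative weight spaces, and its projection lies in $\operatorname{Lie}(U)x$. Hence $UN'$ is dense in $W'$.

The set of points of the affine variety $X_a$ whose downward $\zeta$-flow converges is Zariski closed. It contains a neighborhood of $z$ in $N'$, hence all of $N'$. It is $U$-stable because $\zeta\ge0$ on $C$. So it contains $W'$, and $\zeta$ is nonnegative on the weights of $T_zW'$.
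\end{proof}

\begin{lemma}\label{lem:avoid}
Let $v\in F^\circ$ satisfy $\beta^\vee(v)>\alpha^\vee(v)$ for all linked $\beta$. Let $I\subseteq\{\delta\in S:\rho(\delta)<0\}$ and
\[
y=v-\sum_{\delta\in I\cup\{\alpha\}}t_\delta\,\delta^\vee(v)\,\delta,\qquad 0\le t_\delta\le1.
\]
If $t_\beta=1$ for some $\beta\in I$, then $y\notin\mu(W)$.
\end{lemma}

\begin{proof}
Suppose that $y\in\mu(W)$, so that $\ell_F(y)\le0$. Put $t_\delta=0$ for the remaining simple roots. No linked $\delta$ has $t_\delta=1$, for this would give $\ell_F(y)\ge\delta^\vee(v)-\alpha^\vee(v)>0$.

Let $C_t=v+t(y-v)-C$. On $C_t$ we have
\begin{equation}\label{eq:Ct}
\delta^\vee\ge(1-2tt_\delta)\,\delta^\vee(v),\qquad\text{with equality for }\delta\in I.
\end{equation}
Thus $C_t\subseteq\ft^*_+$ for $0\le t\le\frac12$. Let $t\in[0,\frac12]$ be maximal such that $C_t$ meets $F$, and take $m\in C_t\cap F$. By Lemma~\ref{lem:cone} at $m$, there is $c\in C$ such that
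\[
m_\varepsilon=m+\varepsilon(y-m-c)\in Q\cap C_{t+\varepsilon(1-t)}
\]
for all small $\varepsilon>0$. Since $Q\cap\ft^*_+=F$, maximality forces $t=\frac12$. By \eqref{eq:Ct}, we get $\beta\in S_m$ and $\beta^\vee(m_\varepsilon)<0$. Moreover, $S_m\setminus\{\alpha\}$ consists of elements of $I$ that are not linked.

Assume that $\alpha\notin S_m$. The dominant Weyl conjugate $p$ of $m_\varepsilon$ lies in $\Pc$. For small $\varepsilon$, it is obtained from $m_\varepsilon$ by adding a nonzero, nonnegative combination of roots in $I$. Hence $\ell_F(p)<\ell_F(m_\varepsilon)=0$, a contradiction.

Assume now that $\alpha\in S_m$. The form $\alpha^\vee-\rho$ restricts to $d\ell_\alpha^-$ on $\Xi$, and it is positive on $S_m$. Since no root in $S_m$ is linked, Lemma~\ref{lem:local} gives $\Sigma_m=\{\alpha\}$. By (F4), the weight vectors of $\CC[X_m]$ that lie in the image of the lowering operator of $\SL(2)_\beta$ then span an ideal. Its zero set $X_0$ is the fixed locus of a root subgroup. The ideal contains no highest weight vector, so the closed invariant subset $\SL(2)_\beta X_0=\SU(2)_\beta X_0$ is all of $X_m$.

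On the fixed locus of a root subgroup, the $\SU(2)_\beta$-component of the momentum map stays in one of the rays $\pm\RR_{\ge0}\beta$. After replacing $X_0$ by $s_\beta X_0$ if necessary, we find that $X_0$ contains all points over $\Pc^\circ$ and that $\beta^\vee\circ\mu\ge0$ on $X_0$.

Take $z$ and $N'$ as in the proof of Lemma~\ref{lem:cone}, with $a=m$. As $\rho$ vanishes on no root of $S_m$, the points over $F^\circ$ contain a nonempty open subset of $N'$. Hence $N'\subseteq X_0$. Near $z$ we have $N=K_\rho N'$, so $z$ is a local minimum of $\beta^\vee\circ\mu$ on $N$. A local minimum of a momentum map component on a compact connected manifold is global. So $\beta^\vee\ge0$ on $Q$, which contradicts $\beta^\vee(m_\varepsilon)<0$.
\end{proof}

\subsection{The cohomological obstruction}
We use rational coefficients. Let $\kappa\in H_T^*(M)$, let $A\subseteq T$ be a subtorus, and let $z\in M^A$. The map $K\to M$, $g\mapsto gz$, pulls $\kappa$ back to a class
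\[
\kappa_z\in H^*_{T\times A}(K)=H_A^*(T\backslash K).
\]
This class depends only on the component of $M^A$ containing $z$, and it is compatible with restriction to subtori. Suppose that $\kappa$ is the class of a $T$-stable subvariety $V$. Then $\kappa_z$ restricts to zero on every $A$-stable set of cosets $Tg$ with $gz\notin V$.

The space $T\backslash K$ is a product of two-spheres $\Sph_\beta$. We call the identity coset of $\Sph_\beta$ its north pole and the coset of $s_\beta$ its south pole. If $\Phi(z)=p\in\Pc$, then
\begin{equation}\label{eq:box}
\mu(gz)=p-\sum_{\beta\in S}t_\beta\,\beta^\vee(p)\,\beta,
\end{equation}
where $t_\beta\colon\Sph_\beta\to[0,1]$ is the height function that is $0$ at the north pole and $1$ at the south pole.

For $I\subseteq S$, put $\Sph_I=\prod_{\beta\in I}\Sph_\beta$; coordinates that are not mentioned are kept at the north pole. Let $n_\beta\in H_A^2(\Sph_\beta)$ be the class of the north pole, with values $\beta$ and $0$ at the two poles, and put $n_I=\prod_{\beta\in I}n_\beta$. The classes $n_{I'}$ with $I'\subseteq I$ form a basis of $H_A^*(\Sph_I)$ over $H_A^*(\mathrm{pt})$. Consequently, for $\alpha\notin I$:
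\begin{enumerate}
\item[(D)] If a class on $\Sph_I\times\Sph_\alpha$ vanishes on $\{t_\beta=1\}$ for each $\beta\in I$, then it equals $n_Ih$ for some $h\in H_A^*(\Sph_\alpha)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Suppose that (K) fails, and take the data of Lemma~\ref{lem:cases}. Define $\rho$, $N$ and $W$ as above. Extend $\rho_{F'}$ to a rational $\rho'\in\ft$, and $\ell_{F'}$ accordingly. Put
\[
\xi=k\rho\mp\rho',\qquad \ell_\xi=k\ell_F\mp\ell_{F'},
\]
with the upper sign in case (I) and the lower sign in case (II). Then $\xi(\alpha)=0$. Let
\[
I_1=\{\beta\in S:\xi(\beta)<0\},\qquad I_2=\{\beta\in S:\rho(\beta)<0\le\xi(\beta)\},\qquad \pi_j=\prod_{\beta\in I_j}\beta.
\]
Neither set contains $\alpha$, nor, in case (II), $\gamma$.

\emph{Step 1: choice of a subvariety.}
Let $v$ maximize $\sum_{\beta\ne\alpha}\beta^\vee$ on $R\cap(v_0+\RR_{\ge0}(S\setminus\{\alpha\}))$. Then $v$ satisfies the hypothesis of Lemma~\ref{lem:avoid}. Let $E$ be the face containing $v$ in its relative interior, and put $A=A_E$.

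The polynomials $\pi_1$ and $\pi_2$ are nonzero and coprime on $\operatorname{Lie}A$. Indeed, suppose that $\beta=c\beta'$ on $\operatorname{Lie}A$, with $\beta\in I_1$ and $\beta'\in I_2$. Evaluating at $\xi$ gives $c<0$. But $\beta-c\beta'$ is parallel to $E$, which contradicts the choice of $v$.

Fix $x\in\Phi^{-1}(v)$, and let $N_\xi$ be the component of $M^\xi$ through $x$. By (W2), the intersection $W\cap W(\xi,N_\xi)$ is smooth at $x$. Let $V$ be its irreducible component through $x$, and let $\kappa\in H_T^*(M)$ be the class of $V$. By \eqref{eq:weights}, the normal weights of $V$ at $x$ are $e_F$, the $-\beta$ with $\beta\in I_1\cup I_2$, and, in case (II) only, $e_{F'}$. The value of $\kappa_x$ at the identity coset is their product, up to sign.

\emph{Step 2: factoring the class.}
We have $\ell_\xi\circ\mu\le0$ on $V$. So \eqref{eq:box} and (D) give $\kappa_x=n_{I_1}h_1$ on $\Sph_{I_1}\times\Sph_\alpha$. Lemma~\ref{lem:avoid} and (D) give $\kappa_x=n_{I_2}h_2$ on $\Sph_{I_2}\times\Sph_\alpha$. Restricting both to $\Sph_\alpha$ yields $\pi_1h_1=\pi_2h_2$ in the free module $H_A^*(\Sph_\alpha)$. By coprimality, $h_1=\pi_2h$ for some $h$. At the north pole, $h$ has the value $\pm e_F$ in case (I) and $\pm e_Fe_{F'}$ in case (II).

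We now restrict to the two-dimensional torus $A_0\subseteq A$ generated by $\rho$ and $\rho'$. Put $I=I_1$ in case (I) and $I=I_1\cup\{\gamma\}$ in case (II). We claim that
\begin{equation}\label{eq:factor}
\kappa_x=n_I\,\pi_2\,f\quad\text{on }\Sph_I\times\Sph_\alpha,
\end{equation}
where $f\in H^2_{A_0}(\Sph_\alpha)$ has the value $\pm e_F$ at the north pole. In case (I), take $f=h$.

In case (II), let $w$ be in the relative interior of $\Pc_\gamma\subseteq R$. Choose $z$ over $w$ in the closure of $\Phi^{-1}(R^\circ)$. Then $z$ and $x$ lie in the same component of $M^{A_0}$. Consider a point $gs_\gamma z$ with $g\in\prod_{\beta\in I_1\cup\{\alpha\}}\SU(2)_\beta$. By \eqref{eq:box} it has $\ell_\xi\circ\mu\ge0$, with equality only if its image under $\Phi$ lies in $K_\xi w$. By (W1) and Lemma~\ref{lem:sheets}, applied to $\gamma$ and $\xi$, it is not in $V$.

Hence $\kappa_x=n_\gamma\kappa'$ on $\Sph_I\times\Sph_\alpha$, where $\kappa'$ is a class on $\Sph_{I_1}\times\Sph_\alpha$ with $\gamma\kappa'=n_{I_1}\pi_2h$. On $\operatorname{Lie}A_0$ we have $\gamma=e_{F'}$. This form does not divide $\pi_2$, since it vanishes at $\rho$ and $\pi_2$ does not. So $h=\gamma f$, and \eqref{eq:factor} follows.

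\emph{Step 3: the value at the south pole.}
Let $u$ be the value of $f$ at the south pole. It is a linear form on $\operatorname{Lie}A_0$, and it differs from $\pm e_F$ by a multiple of $\alpha$. Therefore
\begin{equation}\label{eq:nonzero}
\xi(u)=\pm\xi(e_F)=\pm k\ne0.
\end{equation}

Let $\eta\in\{\rho,\rho'\}$ and $I_\eta=\{\beta\in I:\eta(\beta)=0\}$. No root in $I_2$ vanishes on $\eta$. By \eqref{eq:factor}, we can conclude that $\eta(u)=0$ once we know that $\kappa_x$, restricted to the circle generated by $\eta$, vanishes on $\Sph_{I_\eta}\times\{s_\alpha\}$. To check this, we may replace $x$ by any point $z$ in the same component of $M^\eta$.

For $\eta=\rho'$, take $z$ over a regular point $p\in F'\setminus F$. Here $I_\eta\subseteq I_1$. By \eqref{eq:box}, all the points in question have $\ell_\xi\circ\mu\ge k\ell_F(p)>0$. They are not in $V$, so $\rho'(u)=0$.

For $\eta=\rho$, take $z\in N$ over a point in the relative interior of $\Pc_\alpha$. By Lemma~\ref{lem:sheets}, $s_\alpha z\notin N$. So the orbit $K_\rho s_\alpha z$ misses $N$, while $\ell_F\circ\mu$ vanishes on it. By (W1) it misses $W\supseteq V$, and so $\rho(u)=0$.

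Thus $\xi(u)=0$, which contradicts \eqref{eq:nonzero}. Condition (K) holds, and $M$ is K\"ahlerizable by Theorem~\ref{thm:main}.
\end{proof}

In particular, the manifold of Example~\ref{ex:colors} has no $T$-invariant compatible complex structure, although all of its facets satisfy (K).

\begin{thebibliography}{GVW}

\bibitem[BB]{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973), 480--497.

\bibitem[BL]{BL} P.~Bravi and D.~Luna, \emph{An introduction to wonderful varieties with many examples of type $F_4$}, J. Algebra 329 (2011), 4--51.

\bibitem[CL]{CL} J.~Carrell and D.~Lieberman, \emph{Holomorphic vector fields and Kaehler manifolds}, Invent. Math. 21 (1973), 303--309.

\bibitem[CPV]{CPV} S.~Cupit-Foutou, G.~Pezzini and B.~Van Steirteghem, \emph{Momentum polytopes of projective spherical varieties and related K\"ahler geometry}, arXiv:1809.08171.

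\bibitem[De]{De} T.~Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France 116 (1988), 315--339.

\bibitem[GVW]{GVW} O.~Goertsches, B.~Van Steirteghem and N.~Wardenski, \emph{Multiplicity free $\mathrm U(2)$-actions and triangles}, arXiv:2208.02099.

\bibitem[Ki]{Ki} F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem[Kn]{Kn} F.~Knop, \emph{Automorphisms of multiplicity free Hamiltonian manifolds}, J. Amer. Math. Soc. 24 (2011), 567--601.

\bibitem[Lo]{Lo} I.~Losev, \emph{Proof of the Knop conjecture}, Ann. Inst. Fourier 59 (2009), 1105--1134.

\bibitem[Lu]{Lu} D.~Luna, \emph{Vari\'et\'es sph\'eriques de type $A$}, Publ. Math. IH\'ES 94 (2001), 161--226.

\bibitem[Po]{Po} V.~Popov, \emph{Contraction of the actions of reductive algebraic groups}, Math. USSR-Sb. 58 (1987), 311--335.

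\bibitem[Re]{Re} N.~Ressayre, \emph{Geometric invariant theory and the generalized eigenvalue problem}, Invent. Math. 180 (2010), 389--441.

\bibitem[So]{So} A.~Sommese, \emph{Extension theorems for reductive group actions on compact Kaehler manifolds}, Math. Ann. 218 (1975), 107--116.

\bibitem[Ti]{Ti} D.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Springer, 2011.

\bibitem[To]{To} S.~Tolman, \emph{Examples of non-K\"ahler Hamiltonian torus actions}, Invent. Math. 131 (1998), 299--310.

\bibitem[W1]{W1} C.~Woodward, \emph{Multiplicity-free Hamiltonian actions need not be K\"ahler}, Invent. Math. 131 (1998), 311--319.

\bibitem[W2]{W2} C.~Woodward, \emph{Spherical varieties and existence of invariant K\"ahler structures}, Duke Math. J. 93 (1998), 345--377.

\end{thebibliography}

\end{document}
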